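\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{satz}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{koro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\bcite}[1]{\textbf{\cite{#1}}}
\newcommand{\heading}[1]{\refstepcounter{section}\par\vspace{0.9cm}
\centerline{\large\bf\thesection. #1}\nopagebreak\vspace{0.5cm}}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\it #1.} }
{\hfill$\blacksquare$\par\medskip}
\begin{document}

\begin{center}
{\Large\bf Fixed Points of Minkowski Valuations\\[0.15cm] near the Ball: A Short Proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\footnotesize \noindent {\bf Abstract.}
A short proof is given of the theorem of Ortega-Moreno and Schuster that, near the unit ball, only balls are mapped to their own dilates by the square of a $C^2_+$ regular even Minkowski valuation. The required spectral gap is obtained from two integrations by parts, and one $L^2$ estimate takes the place of the inverse function theorem. The argument does not use evenness.
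\end{quote}

\heading{Introduction}

Projection bodies are among the oldest constructions of the Brunn--Minkowski theory and the source of some of its best known problems (see, e.g., \bcite{SchneiderBook}). Let $n \geq 3$, let $\mathcal{K}^n$ be the space of convex bodies (non-empty compact convex sets) in $\mathbb{R}^n$ with the Hausdorff metric, and write $h(K,x) = \max\{x \cdot z: z \in K\}$ for the support function of $K \in \mathcal{K}^n$. For $1 \leq i \leq n-1$, the \emph{projection body} $\Pi_i K$ records the $i$th intrinsic volumes of the shadows of $K$,
\[ h(\Pi_i K,u) = V_i(K|u^\perp), \qquad u \in \Sp. \]

Petty \bcite{Petty} conjectured that ellipsoids minimize $V_{i+1}(\Pi_i K)/V_{i+1}(K)^i$ when $i = n-1$. Proofs have recently appeared in preprints by Chen, Feng, Li, Xi, and Xu \bcite{Chen} for $n = 3$ and by OpenAI \bcite{OpenAI} for $n \geq 4$. By the class reduction of Schneider \bcite{Schneider87} and Lutwak \bcite{Lutwak}, a minimizer in any degree solves, up to translation, the fixed-point problem $\Pi_i^2 K = \alpha K$. This problem also has solutions which are not minimizers, such as the polytopes described by Weil \bcite{Weil} for $i = n-1$. In a $C^2$ neighborhood of the unit ball $\mathbb{B}^n$, however, Ivaki \bcite{Ivaki17,Ivaki18} showed that all solutions are balls if $2 \leq i \leq n-2$ and ellipsoids if $i = n-1$. The latter also follows from the work of Saroglou and Zvavitch \bcite{SZ}.

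The maps $\Pi_i$ are examples of \emph{Minkowski valuations}, that is, of maps $\Phi: \mathcal{K}^n \to \mathcal{K}^n$ with $\Phi(K \cup L) + \Phi(K \cap L) = \Phi K + \Phi L$ for all $K, L$ with convex union. If such a valuation $\Phi_i$ is continuous, translation invariant, homogeneous of degree $1 \leq i \leq n-1$, and commutes with $\mathrm{SO}(n)$, then, as Dorrek \bcite{Dorrek} proved,
\begin{equation} \label{rep}
h(\Phi_i K,\cdot) = S_i(K,\cdot) \ast f
\end{equation}
for an $\mathrm{SO}(n-1)$ invariant \emph{generating function} $f \in L^1(\Sp)$. Here, $S_i(K,\cdot)$ is the $i$th area measure of $K$ (see Section 2). One calls $\Phi_i$ \emph{$C^2_+$ regular} if (\ref{rep}) holds with $f = h(L,\cdot)$, where $L$ is a convex body of revolution of class $C^2_+$, and \emph{even} if $\Phi_i(-K) = \Phi_i K$ for all $K$.

The purpose of this article is to give a short proof of the following result, which for even $\Phi_i$ is the main theorem of Ortega-Moreno and Schuster \bcite{OS}.

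\begin{satz} \label{main}
Suppose that $2 \leq i \leq n-1$ and that $\Phi_i$ is a $C^2_+$ regular Minkowski valuation of degree $i$. Then, for some $\varepsilon > 0$, Euclidean balls are the only bodies $K \in \mathcal{K}^n$ with a $C^2$ support function such that
\begin{itemize}
\item[(i)] $\|h(\gamma K + x,\cdot) - 1\|_{C^2(\Sp)} < \varepsilon$ for suitable $\gamma > 0$ and $x \in \mathbb{R}^n$,
\item[(ii)] $\Phi_i^2 K = \alpha K$ for a suitable $\alpha > 0$.
\end{itemize}
\end{satz}

The proof in \bcite{OS} has two parts. The first is a spectral gap for the convolution with $h(L,\cdot)$, derived from monotonicity theorems for the relative extrema of Legendre polynomials, a description of zonal support functions, and Minkowski's existence theorem. The second, following Ivaki, applies the inverse function theorem in $C^2(\Sp)$ to a map built from a high iterate of $\Phi_i$, whose derivative is inverted by means of multiplier asymptotics and the Sobolev embedding theorem.

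For even $\Phi_i$ and $L$ of class $C^\infty_+$, a second proof is due to Ortega-Moreno \bcite{O}. It takes the spectral gap from \bcite{OS} and shows that the rescaled iterates converge to the ball, using function classes defined by rates of polynomial approximation. Brauner and Ortega-Moreno \bcite{BO1} developed a regularity theory for spherical convolutions, which allowed them to treat all origin-symmetric $L$. In \bcite{BO2} they obtained local uniqueness for the fixed points of $\Phi_i$ itself, for all non-trivial even $\Phi_i$ of degree $2 \leq i \leq n-1$.

We replace both parts of the original proof by direct computations. For the spectral gap, we test $h(L,\cdot)$ against the harmonic $r^k\cos k\theta$ instead of a Legendre polynomial. The classical planar estimate of Fourier coefficients by means of $h + h'' \geq 0$ then carries over, and it handles all degrees $k \geq 2$ and both signs at once. This is why evenness is not needed, a fact which we have not found in the literature.

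For the second part, we show that near the ball $\Phi_i$ contracts the $L^2$ distance of the normalized density of $S_i(K,\cdot)$ from $1$. The idea of an $L^2$ contraction goes back to Fish, Nazarov, Ryabogin, and Zvavitch \bcite{FNRZ} and was used in \bcite{SZ} and \bcite{O}. Our point is that no auxiliary norm or approximation scheme is required here, because the $L^2$ distance already controls the Hessian of $h(\Phi_i K,\cdot)$ uniformly.

The proof uses only the textbook facts recalled in Section 2. After completing it in Section 5, we show that it also applies to Hausdorff neighborhoods and arbitrary periods, and that it yields the more general criterion \textbf{\cite[\textnormal{Theorem 6.1}]{OS}}.

\heading{Background material}

In this section we fix notation and recall the facts we need about convex bodies and spherical harmonics. They can be found in the books by Schneider \textbf{\cite[\textnormal{Sections 2.5 and 4.2}]{SchneiderBook}} and Groemer \textbf{\cite[\textnormal{Chapter 3}]{Groemer}}.

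We write $du$ for the rotation invariant \emph{probability} measure on $\Sp$, $\|\cdot\|_p$ for the associated $L^p$ norms, and $\pi_0 g$ for the mean value of $g$. The operator norm of a linear map is denoted by $\|\cdot\|$. For $w \in C^2(\Sp)$, let $D^2w(u)$ be the Hessian at $u$ of the $1$-homogeneous extension of $w$, restricted to $u^\perp$. Then $D^2 1 = \mathrm{Id}$, and we put
\[ \Box_n w = \frac{1}{n-1}\,\mathrm{tr}\,D^2 w = w + \frac{1}{n-1}\Delta_{\mathbb{S}} w, \]
where $\Delta_{\mathbb{S}}$ is the spherical Laplacian.

A body $K$ is of class $C^2_+$, that is, it has a $C^2$ boundary of positive Gaussian curvature, if and only if $h(K,\cdot) \in C^2(\Sp)$ and $D^2h(K,\cdot)$ is everywhere positive definite. In this case $S_i(K,\cdot)$ has the continuous positive density
\begin{equation} \label{density}
s_i(K,u) = \binom{n-1}{i}^{-1} \sum_{j_1 < \cdots < j_i} \rho_{j_1} \cdots \rho_{j_i}
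\end{equation}
with respect to spherical Lebesgue measure, where $\rho_1,\ldots,\rho_{n-1}$ are the eigenvalues of $D^2h(K,\cdot)(u)$.

Let $\mathrm{SO}(n-1)$ be the stabilizer of the pole $\bar{e} = (1,0,\ldots,0)$; bodies of revolution are understood to be $\mathrm{SO}(n-1)$ invariant. An $\mathrm{SO}(n-1)$ invariant $f \in L^1(\Sp)$ has the form $f(v) = \bar{f}(\bar{e} \cdot v)$. For a measure $\mu$ and a continuous function $g$ on $\Sp$, let
\[ (\mu \ast f)(u) = \int_{\Sp} \bar{f}(u \cdot v)\,d\mu(v), \qquad \T_f g(u) = \int_{\Sp} \bar{f}(u \cdot v)\,g(v)\,dv. \]

The space $L^2(\Sp)$ is the orthogonal sum of the spaces $\mathcal{H}^n_k$, $k \geq 0$, of restrictions of harmonic polynomials that are homogeneous of degree $k$. For all $Y \in \mathcal{H}^n_k$,
\begin{equation} \label{mult}
\Box_n Y = -\frac{(k-1)(k+n-1)}{n-1}\,Y \qquad \mbox{and} \qquad \T_f Y = a_k[f]\,Y,
\end{equation}
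where the number $a_k[f]$ does not depend on $Y$ (the Funk--Hecke theorem). In particular, $a_0[f] = \pi_0 f$. Both operators are symmetric, and $\Box_n$ vanishes on $\mathcal{H}_1^n$. Hence, if $\pi_0 g = 0$ and $\T_f g \in C^2(\Sp)$, then $\pi_0 \Box_n \T_f g = 0$ and, by Parseval's identity,
\begin{equation} \label{parseval}
(n-1)\,\|\Box_n \T_f g\|_2 \leq \Big(\sup_{k \geq 2}\, (k-1)(k+n-1)\,|a_k[f]|\Big) \|g\|_2.
\end{equation}
If $f = h(L,\cdot)$, we write $\T_L$ and $a_k[L]$. Note that $a_0[L]$ is half the mean width of $L$, and so is positive unless $L$ is a point.

\heading{Auxiliary Results}

We begin with two pointwise estimates. The first linearizes the area measure density at the ball.

\begin{lem} \label{expand}
Suppose that $M \in \mathcal{K}^n$ has support function $1 + w$, where $w \in C^2(\Sp)$ and $\|D^2w\| < 1$ on $\Sp$. Then $M$ is of class $C^2_+$ and
\[ s_i(M,\cdot) = 1 + i\,\Box_n w + R, \qquad \mbox{where } |R| \leq 2^i\,\|D^2w\|^2. \]
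\end{lem}

\begin{pf}
If $\lambda_1,\ldots,\lambda_{n-1}$ are the eigenvalues of $D^2w(u)$, then $\rho_j = 1 + \lambda_j > 0$. Multiply out the products in (\ref{density}). The linear terms average to $\frac{i}{n-1}\sum_j \lambda_j = i\,\Box_n w(u)$. Each product has fewer than $2^i$ terms of higher order, and each of these is at most $\|D^2w(u)\|^2$ in absolute value.
\end{pf}

The second estimate comes from differentiating under the integral sign, as was also done in \bcite{OS}.

\begin{lem} \label{smooth}
If $L$ is a body of revolution of class $C^2_+$, then there exists $\Lambda > 0$ such that for every $g \in C(\Sp)$, we have $\T_L g \in C^2(\Sp)$ and
\[ \|D^2\T_L g(u)\| \leq \Lambda\,\|g\|_2, \qquad u \in \Sp. \]
\end{lem}

\begin{pf}
Let $L(v) = \vartheta L$, where $\vartheta \in \mathrm{SO}(n)$ is any rotation with $\vartheta\bar{e} = v$. The kernel of $\T_L$ is $h(L(v),u) = h(L,\vartheta^{-1}u)$, and its derivatives in $u$ up to order two are continuous in $(u,v)$. Thus, $\T_L g \in C^2(\Sp)$ and
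\begin{equation} \label{hess}
D^2\T_L g(u) = \int_{\Sp} D^2h(L(v),\cdot)(u)\,g(v)\,dv.
\end{equation}
Since $\|g\|_1 \leq \|g\|_2$, we may take $\Lambda = \max_{\Sp} \|D^2h(L,\cdot)\|$.
\end{pf}

\heading{Spectral Gap}

We now bound the supremum in (\ref{parseval}). For origin-symmetric $L$, the strict bound by $a_0[L]$ contained in the next theorem is due to Ortega-Moreno and Schuster \textbf{\cite[\textnormal{Section 5}]{OS}}.

\begin{theorem} \label{gap}
If $L$ is a body of revolution of class $C^2_+$, then there exists $q < 1$ such that for every $k \geq 2$,
\[ (k-1)(k+n-1)\,|a_k[L]| \leq q\,a_0[L]. \]
\end{theorem}

\begin{pf}
Put $h = h(L,\cdot)$ and write points of $\mathbb{R}^n$ as $(x_1,x_2,y) = (r\cos\theta,r\sin\theta,y)$, where $y \in \mathbb{R}^{n-2}$. Thus, $r\partial_r = x_1\partial_1 + x_2\partial_2$ and $\partial_\theta = x_1\partial_2 - x_2\partial_1$.

Let $r > 0$ and $y \neq 0$. The function $t \mapsto h(x_1,x_2,ty)$ is even, since $L$ is a body of revolution about the first axis. It is strictly convex, since $D^2h$ is positive definite and the line $t \mapsto (x_1,x_2,ty)$ misses the origin. Hence, its derivative at $t = 1$ is positive. By Euler's identity this derivative equals $h - r\partial_r h$, so that
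\begin{equation} \label{key}
r\partial_r h < h \qquad \mbox{almost everywhere on } \Sp.
\end{equation}

We use (\ref{key}) twice. First, the $C^1$ vector field $h(x)(x_1,x_2,0)$ has the $1$-homogeneous divergence $2h + r\partial_r h$. Therefore, the divergence theorem on $\mathbb{B}^n$ gives
\begin{equation} \label{radial}
(n+1)\int_{\Sp} r^2 h\,du = \int_{\Sp} (2h + r\partial_r h)\,du = 3q\,a_0[L]
\end{equation}
for some $q < 1$. Second, by the convexity of $h$,
\[ h + \partial_\theta^2 h = (h - r\partial_r h) + \left(x_2^2\,\partial_1^2h - 2x_1x_2\,\partial_1\partial_2h + x_1^2\,\partial_2^2h\right) \geq 0. \]

Now let $Y = r^k\cos k\theta = \mathrm{Re}\,(x_1 + \sqrt{-1}\,x_2)^k \in \mathcal{H}^n_k$. Since $Y(\bar{e}) = 1$, evaluating (\ref{mult}) at $\bar{e}$ shows that $a_k[L] = \int_{\Sp} hY\,du$. Moreover, $\partial_\theta^2 Y = -k^2Y$, and $|Y| \leq r^2$ on $\Sp$ because $k \geq 2$. Integrating by parts in $\theta$, we obtain
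\[ (k^2-1)\,|a_k[L]| = \left|\int_{\Sp} (h + \partial_\theta^2h)\,Y\,du\right| \leq \int_{\Sp} (h + \partial_\theta^2h)\,r^2\,du = \int_{\Sp} r^2h\,du. \]
It remains to multiply by $\frac{k+n-1}{k+1} \leq \frac{n+1}{3}$ and to use (\ref{radial}).
\end{pf}

\heading{Proof of the main result}

For a body $K$ of class $C^2_+$, define
\[ g_K = \frac{s_i(K,\cdot)}{\pi_0 s_i(K,\cdot)} - 1. \]
This function has mean zero, vanishes if $K$ is a ball, and does not change when $K$ is translated or dilated. Theorem \ref{main} will follow at once from the next estimate.

\begin{prop} \label{contract}
Let $\Phi_i$ be as in Theorem \ref{main}. There exist $\eta > 0$ and $0 < \beta < 1$ such that if $K$ is of class $C^2_+$ and $\|g_K\|_2 < \eta$, then $\Phi_i K$ is of class $C^2_+$ and
\[ \|g_{\Phi_i K}\|_2 \leq \beta\,\|g_K\|_2. \]
Moreover, if $g_K = 0$, then $\Phi_i K$ is a ball.
\end{prop}

\begin{pf}
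Dilating the generating body $L$ only dilates $\Phi_i K$, so we may assume that $a_0[L] = 1$. By (\ref{rep}), $\Phi_i K$ is then a dilate of the body $M$ with
\[ h(M,\cdot) = \T_L(1 + g_K) = 1 + w, \qquad \mbox{where } w = \T_L g_K. \]
This proves the last assertion. If $\eta \leq 1/\Lambda$, then Lemmas \ref{expand} and \ref{smooth} show that $M$ is of class $C^2_+$ and
\[ s_i(M,\cdot) = 1 + i\,\Box_n w + R, \qquad |R| \leq c\,\|g_K\|_2^2, \]
where $c = 2^i\Lambda^2$. We have $\pi_0\Box_n w = 0$ and, since $i \leq n-1$, it follows from (\ref{parseval}) and Theorem \ref{gap} that $\|i\,\Box_n w\|_2 \leq q\,\|g_K\|_2$. Consequently, if $c\eta^2 < 1$, then
\begin{equation} \label{step}
\|g_{\Phi_i K}\|_2 = \frac{\|i\,\Box_n w + R - \pi_0 R\|_2}{1 + \pi_0 R} \leq \frac{q\,\|g_K\|_2 + \|R\|_2}{1 - \|R\|_2}.
\end{equation}
Thus, we may take $\beta = (q + c\eta)/(1 - c\eta^2)$, which is less than $1$ for small $\eta$.
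\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
If $\varepsilon$ is sufficiently small, then (i) and Lemma \ref{expand} imply that $K$ is of class $C^2_+$ and $\|g_K\|_2 = \|g_{\gamma K + x}\|_2 < \eta$. By (ii) and two applications of Proposition \ref{contract},
\[ \|g_K\|_2 = \|g_{\Phi_i^2 K}\|_2 \leq \beta^2\,\|g_K\|_2. \]
Hence, $g_K = 0$. Therefore $\Phi_i K$ is a ball, and so is $\Phi_i^2 K = \alpha K$.
\end{pf}

We close with two supplements, neither of which is needed for Theorem \ref{main}. The first removes the regularity assumption on $K$ and allows any period.

\begin{koro}
Let $\Phi_i$ be as in Theorem \ref{main}. If $K \in \mathcal{K}^n$ is sufficiently close to $\mathbb{B}^n$ in the Hausdorff metric and $\Phi_i^m K = \alpha K + x$ for some $m \geq 1$, $\alpha > 0$, and $x \in \mathbb{R}^n$, then $K$ is a ball. The neighborhood does not depend on $m$.
\end{koro}

\begin{pf}
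Let $K' = \Phi_i K$. As in Lemma \ref{smooth}, $h(K',\cdot)$ is of class $C^2$, and its Hessian is given by the integral in (\ref{hess}) with $dS_i(K,v)$ in place of $g(v)\,dv$. Area measures depend weakly continuously on the body, and the kernel in (\ref{hess}) is uniformly continuous. Hence, as $K \to \mathbb{B}^n$, this Hessian converges uniformly to a positive multiple of the identity. For $K$ near $\mathbb{B}^n$, the body $K'$ is therefore of class $C^2_+$ with $\|g_{K'}\|_2 < \eta$. Since $\Phi_i^m K' = \alpha^i K'$, Proposition \ref{contract} yields $g_{K'} = 0$. Thus, $\Phi_i^j K$ is a ball for all $j \geq 2$, and $\Phi_i^{2m}K$ is homothetic to $K$.
\end{pf}

The second supplement concerns general generating functions. It contains \textbf{\cite[\textnormal{Theorem 6.1}]{OS}}, where $\Phi_i$ is even and the hypotheses force the quotients in (\ref{cond}) to be less than $1$ and to tend to zero.

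\begin{theorem}
Let $2 \leq i \leq n-1$ and let $\Phi_i$ be a Minkowski valuation of the form (\ref{rep}). Suppose that $\T_f$ is bounded from $C(\Sp)$ to $C^2(\Sp)$, that $a_0[f] > 0$, and that
\begin{equation} \label{cond}
q := \sup_{k \geq 2} \frac{i\,(k-1)(k+n-1)\,|a_k[f]|}{(n-1)\,a_0[f]} < 1.
\end{equation}
Then the conclusion of Theorem \ref{main} holds for $\Phi_i$.
\end{theorem}

\begin{pf}
Assume that $a_0[f] = 1$, let $K$ be of class $C^2_+$ with $\|g_K\|_\infty$ small, and define $w = \T_f g_K$, $M$, and $R$ as in the proof of Proposition \ref{contract}. We write $C$ for constants depending only on $\Phi_i$. By assumption, $\|D^2w\| \leq C\|g_K\|_\infty$. Hence, by Lemma \ref{expand}, $\Phi_i K$ is of class $C^2_+$,
\begin{equation} \label{sup}
\|g_{\Phi_i K}\|_\infty \leq C\|g_K\|_\infty, \qquad \mbox{and} \qquad |R| \leq C\|g_K\|_\infty\|D^2w\|.
\end{equation}
The symmetry of mixed volumes \textbf{\cite[\textnormal{Section 5.1}]{SchneiderBook}} implies that $s_2(M,\cdot)$ and $h(M,\cdot)s_1(M,\cdot)$ have the same mean. By (\ref{density}), this is the classical Bochner identity
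\[ \int_{\Sp} \mathrm{tr}\big((D^2w)^2\big)\,du = (n-1)^2\|\Box_n w\|_2^2 - (n-1)(n-2)\int_{\Sp} w\,\Box_n w\,du. \]
Here, $\|i\,\Box_n w\|_2 \leq q\|g_K\|_2$ by (\ref{parseval}) and (\ref{cond}), and $\|w\|_2 \leq \|f\|_1\|g_K\|_2$ by Young's inequality. So the right hand side is at most $C\|g_K\|_2^2$, and (\ref{sup}) gives $\|R\|_2 \leq C\|g_K\|_\infty\|g_K\|_2$. As in (\ref{step}), it follows that $\|g_{\Phi_i K}\|_2 \leq \frac{1+q}{2}\|g_K\|_2$ whenever $\|g_K\|_\infty$ is sufficiently small. By (i) and (\ref{sup}), this applies to both $K$ and $\Phi_i K$ if $\varepsilon$ is small, and we conclude as in the proof of Theorem \ref{main}.
\end{pf}

\end{document}
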